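\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{assum}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}_2^+}
\newcommand{\Cst}{\mathsf{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\allowdisplaybreaks

\begin{document}
\title[Second-order ensemble Langevin dynamics]{Second-order ensemble Langevin dynamics: From local stability to global convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Stuart and Wang \cite{LSW} proposed a sampler based on an underdamped Langevin equation whose mass matrix is the covariance of the current law. Convergence of this mean-field dynamics has been known only for Gaussian targets, and only locally. We prove exponential convergence for smooth targets with a logarithmic Sobolev inequality whenever the friction exceeds $\frac12+\sqrt{2H_0}$, where $H_0$ is the initial relative entropy. The rate is affine invariant and free of the dimension. For Lipschitz perturbations of quadratic potentials one fixed friction works for all initial data, and for Gaussian targets every friction does. In general a lower bound on the friction is necessary: for each friction below $(8\pi)^{-1/2}$ we construct a target whose equilibrium is unstable.
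\end{abstract}
\maketitle

\section{Introduction}
Interacting particle systems have become a standard tool for Bayesian inference. One reason is that an ensemble can learn the geometry of the distribution it explores. This leads to affine invariant samplers \cite{GW,LMW,GHLS,GNR}, whose performance is unaffected by a badly scaled parametrization. We consider the problem of sampling from
$$\nu(dq)\propto e^{-\Phi(q)}dq,\qquad q\in\RR^d,$$
and denote the covariance of $\nu$ by $\Sigma$.

A prominent example is the ensemble Kalman sampler \cite{GHLS}, whose mean-field limit \cite{DL,Vaes} is
\begin{equation}\label{EKS}
dq_t=-C_t\nabla\Phi(q_t)dt+\sqrt{2C_t}\,dW_t,\qquad C_t=\Cov(q_t).
\end{equation}
Exponential convergence of \eqref{EKS} was proved for Gaussian targets in \cite{GHLS,CV} and for Lipschitz perturbations of quadratic potentials in \cite{RS}. Tan and Chen \cite{TC} recently obtained it under a logarithmic Sobolev or Poincar\'e inequality.

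To speed up the sampler, Liu, Stuart and Wang \cite{LSW} added inertia. Their method, ensemble Kalman hybrid Monte Carlo, is a particle approximation of the McKean--Vlasov system
\begin{equation}\label{MV}
\begin{cases}
dq_t=p_tdt,\\
dp_t=-C_t\nabla\Phi(q_t)dt-\gamma p_tdt+\sqrt{2\gamma C_t}\,dW_t,\qquad C_t=\Cov(q_t).
\end{cases}
\end{equation}
Here $\gamma>0$ is the friction and $W$ is a $d$-dimensional Brownian motion. On the time scale $\gamma$, system \eqref{MV} is \eqref{EKS} with inertia $\gamma^{-2}$. Put $\mu_C:=\nu\otimes\mathcal N(0,C)$. The Gibbs measure $\mu:=\mu_\Sigma$ is stationary for \eqref{MV}, and the method relies on the convergence of the law $\rho_t$ of $Z_t=(q_t,p_t)$ to $\mu$.

Little is known about this convergence. For Gaussian targets, \cite[Section 5]{LSW} shows that the equilibrium of the moment equations is linearly stable, but does not identify its basin of attraction. For non-Gaussian targets the evidence in \cite{LSW} is numerical, and one experiment there uses a far larger friction than the linear analysis suggests. Tan, Osher and Chen \cite{TOC} prove ergodicity of a finite ensemble with a different kinetic preconditioning, and compare Gaussian mean-field systems near equilibrium. We know of no convergence theorem for \eqref{MV} with a non-Gaussian target, and of no global one with a Gaussian target.

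The difficulty is the lack of a Lyapunov functional. The relative entropy decreases along \eqref{EKS}, and so does the free energy of kinetic equations that interact through a potential \cite{Villani,KRTY}. In \eqref{MV} the interaction moves the equilibrium of the momenta. As a result the natural entropy
\begin{equation}\label{defH}
H_t:=\KL(\rho_t\,|\,\mu_{C_t})\ \geq\ \KL(\mathrm{Law}(q_t)\,|\,\nu)
\end{equation}
can increase.

In this paper we show that the entropy created by the moving covariance is at most $\frac12+\sqrt{2H_t}$ times the Fisher information in the momentum, whatever the target. From this we deduce exponential convergence for $\gamma>\frac12+\sqrt{2H_0}$, without convexity. We then remove the restriction on the initial law for Gaussian targets at every friction, and for Lipschitz perturbations of quadratic potentials at large friction. The Gaussian case turns out to be special: $\mu$ is stable for all admissible targets if $\gamma>\frac12$, and unstable for some target if $\gamma<(8\pi)^{-1/2}\approx0.199$. All results concern the mean-field system; finite ensembles are not treated.

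Section 2 contains the entropy estimates and the convergence above the threshold; see Theorem \ref{thmmain}. Section 3 deals with arbitrary initial data (Theorems \ref{thmgauss} and \ref{thmlip}). The unstable example is given in Section 4 (Theorem \ref{thmunst}).

\section{Convergence above a friction threshold}
We write $|\cdot|$ for the Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm. The letter $c$ and the symbol $\lesssim$ stand for positive universal constants. Constants that depend on parameters are denoted by $\Cst$. The following assumption is in force throughout.

\begin{assum}\label{asum}
The potential $\Phi$ is of class $C^3$ with bounded second and third derivatives. There are $L,K\geq1$ such that
\begin{itemize}
\item[(1)] $\|\Sigma^{1/2}\nabla^2\Phi(q)\Sigma^{1/2}\|\leq L$ for all $q\in\RR^d$;
\item[(2)] $\Ent_\nu(f)\leq\frac K2\int|\Sigma^{1/2}\nabla f|^2f^{-1}d\nu$ for all positive $f\in C^1$.
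\end{itemize}
\end{assum}

The substitution $(q,p)\mapsto(Aq+b,Ap)$, with $A$ invertible, maps \eqref{MV} in law to the same system for the transformed target. It leaves $H_t$, $K$ and $L$ unchanged, so we may choose affine coordinates freely. Let $\PP$ be the set of laws on $\RR^{2d}$ with finite second moments and positive definite position covariance. A solution is required to be continuous in $L^2$ and to have its law in $\PP$.

We first show that a bounded covariance cannot collapse. The momentum is eliminated by variation of constants, as in the theory of zero-inertia limits (see for instance \cite{CHQ}). This produces the Volterra kernel
$$k(u):=\gamma^{-1}(1-e^{-\gamma u}).$$

\begin{lem}\label{lemcollapse}
Let $\ell=\sup\|\nabla^2\Phi\|$, and let $m_t$ be the smallest eigenvalue of $C_t$. If $C_s\leq MI$ on $[t-h,t]$, then
\begin{equation}\label{volterra}
m_t\geq\min\Big\{\frac{\gamma}{2\ell^2Mh},\ \frac\gamma2\int_0^hk(u)^2m_{t-u}\,du\Big\}.
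\end{equation}
If $C_t\leq MI$ for all $t\geq t_0$ and $h=32\gamma+2/\gamma$, then for every integer $j\geq0$ and all $t\geq t_0+jh$,
\begin{equation}\label{doubling}
m_t\geq\min\Big\{m_*,\ 2^j\min_{[t_0,t_0+h]}m\Big\},\qquad m_*:=\frac1{(64+4\gamma^{-2})\ell^2M}.
\end{equation}
\end{lem}
\begin{proof}
Regard $s\mapsto C_s$ as a given coefficient, and take a unit vector $e$ with $e\cdot C_te=m_t$. Let $(a_s,b_s)$ be the gradient of $e\cdot q_t$ with respect to the state at time $s$, for a fixed noise path. It solves
$$\dot a_s=\nabla^2\Phi(q_s)C_sb_s,\qquad \dot b_s=-a_s+\gamma b_s,\qquad (a_t,b_t)=(e,0),$$
so that
\begin{equation}\label{adjoint}
b_s=k(t-s)e-\int_s^tk(r-s)\nabla^2\Phi(q_r)C_rb_r\,dr.
\end{equation}
Put $\eta_s=\EE[b_s|\mathcal F_s]$. By It\^o's formula the martingale $\EE[e\cdot q_t|\mathcal F_s]$ has differential $\eta_s\cdot\sqrt{2\gamma C_s}\,dW_s$. Hence
\begin{equation}\label{variance}
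2\gamma\int_{t-h}^t\EE[\eta_s\cdot C_s\eta_s]\,ds\leq m_t.
\end{equation}
Take expectations in \eqref{adjoint}. Since $q_r$ is $\mathcal F_r$-measurable, $b_r$ may be replaced by $\eta_r$. The Cauchy--Schwarz inequality and \eqref{variance} give
$$|\EE\eta_s-k(t-s)e|\leq k(t-s)\,\ell\sqrt{Mhm_t/(2\gamma)},\qquad s\in[t-h,t].$$
If $m_t\leq\gamma/(2\ell^2Mh)$, then $|\EE\eta_s|\geq k(t-s)/2$, and \eqref{variance} yields \eqref{volterra}.

For $h=32\gamma+2/\gamma$ we have $k\geq1/(2\gamma)$ on $[h/2,h]$, so $m_t\geq\min\{m_*,2\min_{[t-h,t-h/2]}m\}$ for $t\geq t_0+h$. Applying this successively to the two halves of $[t_0+jh,t_0+(j+1)h]$ proves \eqref{doubling} by induction.
\end{proof}

\begin{thm}[Well-posedness]\label{thmwp}
For $\gamma>0$ and $\rho_0\in\PP$, system \eqref{MV} has a unique maximal solution on an interval $[0,T^*)$. If $C_t$ is bounded on this interval, then $T^*=\infty$. Moreover $H_t<\infty$ for $0<t<T^*$.
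\end{thm}
\begin{proof}
Replace $C_t$ in \eqref{MV} by a continuous curve $\Gamma_t$ in a small closed ball of positive definite matrices around $C_0$. The resulting equation has Lipschitz coefficients, and for $t\leq T\leq1$ its solutions satisfy $\EE|Z^\Gamma_t-Z_t^{\Gamma'}|^2\leq\Cst T\sup|\Gamma-\Gamma'|^2$. Thus $\Gamma\mapsto\Cov(q^\Gamma)$ is a contraction for small $T$. If $T^*<\infty$ and $C_t$ is bounded, then $Z_t$ converges in $L^2$ as $t\uparrow T^*$. By \eqref{volterra} with $h=t$ the limit has its law in $\PP$, so the solution can be continued.

Finally, delete the force $-C_t\nabla\Phi$ from \eqref{MV} while keeping the curve $C_t$. At time $t>0$ the law of the new process is a convolution with a nondegenerate Gaussian, so it has a bounded density. By Girsanov's theorem $\rho_t$ has finite entropy relative to this law. Hence $\int\rho_t\log\rho_t<\infty$, and $H_t<\infty$ because $\Phi$ grows at most quadratically.
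\end{proof}

The convergence proof has two parts:
\begin{itemize}
\item We bound the entropy created by the motion of $C_t$ by the entropy that friction dissipates.
\item We freeze $C_t$ on short time intervals. The frozen dynamics is hypercontractive, and the error made by freezing is again controlled by the dissipation.
\end{itemize}

Introduce the standardized variables and their moments,
$$x=C_t^{-1/2}(q_t-\EE q_t),\qquad v=C_t^{-1/2}p_t,\qquad S_t=\EE[xv^\top],\qquad P_t=\EE[vv^\top].$$
Then $\dot C_t=C_t^{1/2}(S_t+S_t^\top)C_t^{1/2}$. The Fisher information in the momentum is $\FI_t=\FI(\rho_t;C_t)$, where
$$\FI(\rho;C):=\sup_{\psi\in C_c^\infty(\RR^{2d};\RR^d)}\int\big(2p\cdot\psi-2\tr(C\nabla_p\psi)-\psi\cdot C\psi\big)d\rho .$$
For smooth densities this equals $\int|C^{1/2}\nabla_p\log(\rho/\mu_C)|^2d\rho$. It is jointly lower semicontinuous in $(\rho,C)$. If $\FI_t<\infty$, the Riesz representation theorem gives $\xi=\xi(x,v)$ with
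\begin{equation}\label{score}
\EE|\xi|^2=\FI_t,\qquad \EE[\xi\cdot\psi(x,v)]=\EE[v\cdot\psi-\operatorname{div}_v\psi].
\end{equation}
By a cutoff, \eqref{score} holds for all $C^1$ fields $\psi$ with bounded gradient. We shall also use the identity
\begin{equation}\label{switch}
\KL(\rho|\mu_{C'})-\KL(\rho|\mu_C)=\frac12\int p\cdot(C'^{-1}-C^{-1})p\,d\rho+\frac12\log\frac{\det C'}{\det C}.
\end{equation}

\begin{lem}\label{lembalance}
If $s\leq t<T^*$ and $H_s<\infty$, then
\begin{equation}\label{balance}
H_t+\gamma\int_s^t\FI_r\,dr\leq H_s+\int_s^t\tr\big(S_r(I-P_r)\big)dr.
\end{equation}
\end{lem}
\begin{proof}
Divide $[s,t]$ into steps $[t_j,t_{j+1}]$ of length $h$, and start from $\rho_s$. In step $j$, first run the flow $\dot q=p$, $\dot p=-C_{t_j}\nabla\Phi(q)$ for time $h$. Then run $dp=-\gamma p\,dr+\sqrt{2\gamma C_{t_j}}\,dW$ for time $h$, and let $\rho^h_r$, $r\in(t_j,t_{j+1}]$, be the laws during this second stage. The coefficients are Lipschitz, so this splitting scheme converges: $\sup_rW_2(\rho_r^h,\rho_r)\to0$.

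The first stage is a bijection preserving $\mu_{C_{t_j}}$, so it preserves the entropy relative to that measure. The second stage lowers this entropy by $\gamma\int_{t_j}^{t_{j+1}}\FI(\rho^h_r;C_{t_j})dr$, by de Bruijn's identity for the Ornstein--Uhlenbeck semigroup conditionally on $q$. Passing from $C_{t_j}$ to $C_{t_{j+1}}$ adds the term \eqref{switch}. Since $C$ is continuously differentiable, the sum of these terms converges to
$$\frac12\int_s^t\tr\big(C_r^{-1/2}\dot C_rC_r^{-1/2}(I-P_r)\big)dr=\int_s^t\tr\big(S_r(I-P_r)\big)dr.$$
Lower semicontinuity of $\KL$ and $\FI$, together with Fatou's lemma, gives \eqref{balance}.
\end{proof}

The next lemma concerns a fixed time, which we drop from the notation. Its key estimate is \eqref{key}.

\begin{lem}\label{lemmoments}
If $H<\infty$, then
\begin{gather}
|S|^2\leq\FI,\qquad |P-I|^2\leq\|P\|\,\FI,\qquad \|P\|\leq(1+\sqrt{2H})^2,\label{simple}\\
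\big|\tr\big(S(I-P)\big)\big|\leq\big(\tfrac12+\sqrt{2H}\big)\FI.\label{key}
\end{gather}
In coordinates where $\Sigma=I$, every unit vector $e$ satisfies
\begin{equation}\label{apriori}
\big|\sqrt{e\cdot Ce}-1\big|\leq\sqrt{2KH},\qquad \EE[(e\cdot\nabla\Phi(q))^2]\leq4L(1+H),\qquad e\cdot Ce\geq\frac{\exp(-2H)}{5L}.
\end{equation}
\end{lem}
\begin{proof}
Put $w=v-S^\top x$ and $R=\EE[ww^\top]=P-S^\top S$. Then $\EE[xx^\top]=I$ and $\EE[xw^\top]=0$, and $R>0$ because $\rho$ has a density. Write $s=|S|$, $r=\|R\|$ and $a=|(R-I)R^{-1/2}|$.

By the chain rule, $H$ dominates the mean entropy of $\mathrm{Law}(v|q)$ relative to $\mathcal N(0,I)$. This is at least $\EE\log\frac{d\mathcal N(S^\top x,R)}{d\mathcal N(0,I)}(v)$. Since $u-1-\log u\geq(\sqrt u-1)^2$, we get
$$2H\geq s^2+\tr(R-I-\log R)\geq s^2+(\sqrt r-1)^2.$$
Thus $s\leq\sqrt{2H}$ and $\|P\|^{1/2}\leq\sqrt{s^2+r}\leq1+\sqrt{2H}$.

We may assume $\FI<\infty$. By \eqref{score},
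$$\EE[\xi x^\top]=S^\top,\qquad\EE[\xi w^\top]=R-I,\qquad\EE[\xi v^\top]=P-I.$$
The components of $x$ and $R^{-1/2}w$ are orthonormal, and so are those of $P^{-1/2}v$. Bessel's inequality gives $s^2+a^2\leq\FI$ and $|(P-I)P^{-1/2}|^2\leq\FI$, which proves \eqref{simple}. Since $P-I=S^\top S+(R-I)$,
$$\big|\tr\big(S(I-P)\big)\big|\leq s\cdot s^2+\sqrt r\,sa\leq\tfrac12\big(s+\sqrt{s^2+r}\big)(s^2+a^2).$$
The coefficient on the right is the largest eigenvalue of $\left(\begin{smallmatrix}s&\sqrt r/2\\ \sqrt r/2&0\end{smallmatrix}\right)$. This proves \eqref{key}.

The bounds \eqref{apriori} rest on known arguments. The first follows from Talagrand's inequality $W_2^2(\cdot,\nu)\leq2K\,\KL(\cdot|\nu)$, a consequence of Assumption \ref{asum}(2) by \cite{OV}. For the second, integrating $e^{-\Phi(q-b)}\geq e^{-\Phi(q)+b\cdot\nabla\Phi(q)-L|b|^2/2}$ gives $\int e^{b\cdot\nabla\Phi}d\nu\leq e^{L|b|^2/2}$. Hence $\int\exp((e\cdot\nabla\Phi)^2/4L)\,d\nu\leq\sqrt2$, and the Donsker--Varadhan inequality applies. For the third we follow \cite[Lemma 3.1]{TC}. The density $f$ of $e\cdot q$ under $\nu$ satisfies $\sup f\leq\frac12\int|f'|\leq\frac12\int|e\cdot\nabla\Phi|d\nu\leq\frac12\sqrt L$. Gaussians maximize differential entropy at given variance, so $2H\geq-1-\log(2\pi\,e\cdot Ce)-\log(L/4)$.
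\end{proof}

Let $\TT_h$ be the semigroup of \eqref{MV} with $C_t$ replaced by $I$. It preserves $\mu_I$ and has generator
$$\LL=p\cdot\nabla_q-(\nabla\Phi+\gamma p)\cdot\nabla_p+\gamma\Delta_p.$$
Hypercontractivity of such semigroups is studied in \cite{Wang,LL}. We need a short-time version with explicit constants. We derive it from a Bismut formula of Guillin--Wang type \cite{GuW} and a variant of Gross's differentiation argument \cite{Gross}.

\begin{lem}\label{lemhyper}
Let $\tau\in(0,1]$ and $\|\nabla^2\Phi\|\leq\tau^{-2}$. Suppose that $\Ent_{\mu_I}(f)\leq\frac\kappa2\int|\nabla f|^2f^{-1}d\mu_I$ for all positive $f\in C^1$, with $\kappa\geq1$. Put
$$A=\frac{\kappa(\gamma^2+\tau^{-2})}{c\,\gamma\tau},\qquad\beta=1+\frac1{2A},$$
with $c\leq1$ sufficiently small. Then for $h\in[\tau/2,\tau]$ and $g\in C_b^\infty(\RR^{2d})$,
\begin{equation}\label{hyper}
\frac1\beta\log\int(\TT_he^{g/2})^{2\beta}d\mu_I\leq\log\int e^gd\mu_I.
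\end{equation}
\end{lem}
\begin{proof}
Fix a unit vector $e\in\RR^{2d}$. Let $y$ be the $\RR^d$-valued cubic polynomial with $(y,\dot y)(0)=e$ and $(y,\dot y)(h)=0$. If $Z$ is the frozen process started at $z$, then $Z+\varepsilon(y,\dot y)$ starts at $z+\varepsilon e$ and meets $Z$ at time $h$. It solves the same equation with a bounded extra drift in $p$. Girsanov's theorem and differentiation at $\varepsilon=0$ give, for $f$ of polynomial growth,
\begin{equation}\label{bismut}
e\cdot\nabla\TT_hf(z)=-\EE[f(Z_h)\mathcal M],\qquad\mathcal M=\frac1{\sqrt{2\gamma}}\int_0^h\big(\ddot y_s+\gamma\dot y_s+\nabla^2\Phi(q_s)y_s\big)\cdot dW_s.
\end{equation}
The integrand is $\lesssim\tau^{-2}+\gamma\tau^{-1}$, so the quadratic variation of $\mathcal M$ is at most $A/\kappa$. Therefore $\log\EE e^{u\mathcal M}\leq u^2A/(2\kappa)$ for all real $u$. The entropy inequality, optimized over $u$, yields
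\begin{equation}\label{reverse}
|\nabla\log\TT_hf|^2\leq\frac{2A}\kappa\,\frac{\TT_h(f\log f)-\TT_hf\log\TT_hf}{\TT_hf},\qquad f>0.
\end{equation}

Put $u_r=r^{-1}\log\TT_he^{rg}$ and $\Lambda(r,b)=b^{-1}\log\int e^{bu_r}d\mu_I$. For $f=e^{rg}$, inequality \eqref{reverse} reads $|\nabla u_r|^2\leq(2A/\kappa)\partial_ru_r$. Let $\langle\cdot\rangle$ be the average under the probability measure proportional to $e^{bu_r}\mu_I$. The logarithmic Sobolev inequality gives
$$\partial_b\Lambda=\frac{\Ent_{\mu_I}(e^{bu_r})}{b^2\int e^{bu_r}d\mu_I}\leq\frac\kappa2\langle|\nabla u_r|^2\rangle\leq A\langle\partial_ru_r\rangle=A\,\partial_r\Lambda.$$
So $\Lambda(1-As,1+s)$ is nonincreasing in $s$. Hence $\Lambda(\frac12,\beta)\leq\Lambda(1,1)$, which is \eqref{hyper}.
\end{proof}

\begin{lem}\label{lemdecay}
Let $\gamma\geq\frac12$, $\theta\in(0,\gamma]$ and $m\in(0,1]$. Suppose that a global solution has $\overline H:=H_{t_0}<\infty$ and satisfies the following two conditions.

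$(Con\,1)$ $H_t+\theta\int_s^t\FI_r\,dr\leq H_s$ for $t\geq s\geq t_0$.

$(Con\,2)$ $\|P_t\|\leq4\gamma^2$ and $C_t\geq m\Sigma$ for $t\geq t_0$.

\noindent Then for $t\geq t_0$,
\begin{equation}\label{decay}
H_t\leq2\overline H\exp\Big(-\frac{c\,\theta\,(t-t_0)}{(\overline H+K/m)\big(\gamma^2+L(1+\overline H)(1+K\overline H)\big)}\Big).
\end{equation}
\end{lem}
\begin{proof}
Put $\tau^{-2}=4L(1+\overline H)(1+\sqrt{2K\overline H})^2$ and $\kappa=K/m$. We claim that for $t\geq t_0$,
\begin{equation}\label{window}
H_t-H_{t+\tau}\geq\frac{c\,\theta\tau}{\gamma^2+\tau^{-2}}\min\{1,H_t/\kappa\}.
\end{equation}
Since $\min\{1,H_t/\kappa\}\geq H_t/(\overline H+\kappa)$ and $H$ is nonincreasing, \eqref{decay} follows by iteration. Let $J=\int_t^{t+\tau}\FI_r\,dr$, so that $\theta J\leq H_t-H_{t+\tau}$. If $\tau J>\frac1{64}$, then \eqref{window} is immediate. We therefore assume $\tau J\leq\frac1{64}$.

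$\bullet$ \textit{Step 1: Freezing the covariance.} Choose coordinates in which $C_t=I$. By \eqref{simple} and \eqref{apriori}, in these coordinates
$$\|\nabla^2\Phi\|\leq\tau^{-2},\qquad\|\EE[\nabla\Phi(q_r)\nabla\Phi(q_r)^\top]\|\leq\tau^{-2},\qquad\|P_r\|\leq\tau^{-2}\qquad(r\geq t_0).$$
By $(Con\,2)$ and tensorization, $\mu_I$ satisfies the logarithmic Sobolev inequality with constant $\kappa$. Put $\delta_r=C_r-I$. Since $|\dot C_r|\leq2\|C_r\|\FI_r^{1/2}$, a continuity argument gives
\begin{equation}\label{delta}
|\delta_r|\leq4\sqrt{\tau J}\leq\tfrac12,\qquad r\in[t,t+\tau].
\end{equation}
Pick $s\in[t+\tau/2,t+\tau]$ with $\FI_s\leq2J/\tau$. By \eqref{switch}, \eqref{simple} and $(Con\,2)$,
\begin{equation}\label{endpoint}
H_s-\KL(\rho_s|\mu_I)=\tfrac12(\log\det C_s-\tr\delta_s)-\tfrac12\tr\big(\delta_s(P_s-I)\big)\leq\tfrac12|\delta_s|\,|P_s-I|\lesssim\gamma J.
\end{equation}

$\bullet$ \textit{Step 2: Comparison with the frozen dynamics.} For $g\in C_b^\infty$ put $\varphi_r=2\log\TT_{s-r}e^{g/2}$. This function has bounded first and second space derivatives and solves $(\partial_r+\LL)\varphi=-\frac\gamma2|\nabla_p\varphi|^2$. The generator of \eqref{MV} is
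$$\LL-\delta_r\nabla\Phi\cdot\nabla_p+\gamma\operatorname{div}_p(\delta_r\nabla_p).$$
Apply It\^o's formula, and use \eqref{score} on the last term. With $b_r=\delta_r\big(-\nabla\Phi(q_r)+\gamma C_r^{-1/2}(v-\xi)\big)$ we find, for almost every $r\in[t,s]$,
$$\frac d{dr}\EE\varphi_r(Z_r)=\EE\Big[b_r\cdot\nabla_p\varphi_r-\frac\gamma2|\nabla_p\varphi_r|^2\Big]\leq\frac{\EE|b_r|^2}{2\gamma}.$$
By Step 1, $\EE|b_r|^2\lesssim(1+\gamma^2)\tau^{-2}|\delta_r|^2+\gamma^2\FI_r$. Using \eqref{delta} and $\gamma\geq\frac12$, we obtain $\EE g(Z_s)-\EE\varphi_t(Z_t)\lesssim\gamma J$. The Donsker--Varadhan inequality and \eqref{hyper} give
$$\EE\varphi_t(Z_t)\leq\beta^{-1}H_t+\log\int e^gd\mu_I.$$
Taking the supremum over $g$, we conclude that $\KL(\rho_s|\mu_I)-\beta^{-1}H_t\lesssim\gamma J$.

Together with \eqref{endpoint} and $H_{t+\tau}\leq H_s$, this gives $H_{t+\tau}-\beta^{-1}H_t\lesssim\gamma J$. Therefore
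$$\frac{H_t}{1+2A}=(1-\beta^{-1})H_t\lesssim\frac\gamma\theta\,(H_t-H_{t+\tau}).$$
As $A\geq1$, this proves \eqref{window}.
\end{proof}

\begin{thm}[Convergence above the threshold]\label{thmmain}
Let Assumption \ref{asum} hold, let $\rho_0\in\PP$, and suppose that
$$\gamma>\gamma_*:=\tfrac12+\sqrt{2H_0}.$$
Then the solution of \eqref{MV} is global, $H_t$ is nonincreasing, and
\begin{equation}\label{rate}
H_t\leq H_0\,e^{-\lambda(t-T_0)}\quad\text{for all }t\geq0,\qquad\lambda=\frac{c\,(\gamma-\frac12)}{K(\gamma^2+L)}.
\end{equation}
Here $T_0=c^{-1}N^3(\gamma^2+N^2)/(\gamma-\gamma_*)$ with $N=KL(1+H_0)$, and $c>0$ is universal.
\end{thm}
\begin{rmk}
For $\gamma\geq\sqrt L$, the rate $\lambda$ is of order $1/(K\gamma)$. On the time scale of \eqref{EKS} it is thus uniform in the inertia, and it agrees up to a universal factor with the asymptotic rate $2/K$ obtained for \eqref{EKS} in \cite[Theorem 1.2]{TC}. The theorem also shows that $\mu$ is locally exponentially stable for every admissible target once $\gamma>\frac12$. This includes the value $\gamma\approx1.83$ found in \cite{LSW} for Gaussian targets.
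\end{rmk}
\begin{proof}
$\bullet$ \textit{Step 1: Monotonicity.} Put $G_t=H_0+\int_0^t\big(\tr(S_r(I-P_r))-\gamma\FI_r\big)dr$. By \eqref{balance}, $G$ is absolutely continuous and $H_t\leq G_t$. By \eqref{key},
$$\dot G_t\leq-\big(\gamma-\tfrac12-\sqrt{2G_t}\big)\FI_t.$$
The bracket is positive at $t=0$, so $G$ never increases and $H_t\leq H_0$. By \eqref{apriori} the covariance is bounded, and the solution is global. Now \eqref{balance} and \eqref{key} give $(Con\,1)$ with $\theta=\gamma-\gamma_*$, and \eqref{simple} gives $\|P_t\|\leq4\gamma^2$.

$\bullet$ \textit{Step 2: The initial phase.} Take $\Sigma=I$. By \eqref{apriori}, $C_t\leq MI$ with $1\leq M\lesssim K(1+H_0)$, and $m_t\geq\exp(-2H_0)/(5L)$. By \eqref{doubling}, $m_t\geq1/(80L^2M)$ for all $t\geq t_1$, where $t_1\lesssim\gamma(1+H_0)$. Lemma \ref{lemdecay} then gives
$$H_t\leq2H_0\exp\Big(-\frac{c\,(\gamma-\gamma_*)(t-t_1)}{N^2(\gamma^2+N^2)}\Big),\qquad t\geq t_1.$$
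Hence $H_{T_0}\leq H_0/(8N)\leq\min\{1/(8K),H_0/8\}$.

$\bullet$ \textit{Step 3: The final rate.} For $t\geq T_0$ we have $C_t\geq\frac14I$ by \eqref{apriori}, and $\sqrt{2H_t}\leq\frac12(\gamma-\frac12)$. Lemma \ref{lemdecay} with $t_0=T_0$, $m=\frac14$ and $\theta=\frac12(\gamma-\frac12)$ gives \eqref{rate}.
\end{proof}

\begin{rmk}
Neither coefficient in $\gamma_*$ can be lowered if $H_t$ is to be monotone. Let $d=1$, $\nu=\mathcal N(0,1)$ and $p_0=Sq_0+\sqrt R\,g$, where $q_0$ and $g$ are independent standard normal variables. Then $2H_0=S^2+R-1-\log R$, and a direct computation gives
$$\dot H_0=-\gamma\big(S^2+(R-1)^2/R\big)-S(S^2+R-1).$$
For $R=1$ and $S<0$ this equals $2H_0(\sqrt{2H_0}-\gamma)$. For $R=1-S$ it equals $(1-2\gamma)S^2+O(|S|^3)$ as $S\to0$.
\end{rmk}

\section{Extension to arbitrary initial data}
We now fix the friction and allow every initial law in $\PP$, including laws of infinite entropy such as those with $p_0=0$. We begin with Gaussian targets, which arise in the linear inverse problems of \cite{LSW}. Let $-r(\gamma)$ be the largest real part of a root of
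\begin{equation}\label{poly}
(s^2+\gamma s+1)\big(s^3+3\gamma s^2+(2\gamma^2+6)s+4\gamma\big).
\end{equation}
By the Routh--Hurwitz criterion, $r(\gamma)>0$.

\begin{thm}[Gaussian targets]\label{thmgauss}
Let $\nu$ be Gaussian. For every $\gamma>0$ and every $\rho_0\in\PP$, the solution of \eqref{MV} is global, and $W_2(\rho_t,\mu)=O(e^{-rt})$ for every $r<r(\gamma)$.
\end{thm}
\begin{proof}
We may assume $\Phi(q)=|q|^2/2$. The matrices $C$, $\Gamma=\Cov(q,p)$ and $\Pi=\Cov(p)$ satisfy
$$\dot C=\Gamma+\Gamma^\top,\qquad\dot\Gamma=\Pi-C^2-\gamma\Gamma,\qquad\dot\Pi=-C\Gamma-\Gamma^\top C-2\gamma(\Pi-C).$$

$\bullet$ \textit{Step 1: A Lyapunov function.} Put
$$F=C^2-C,\qquad Y=\Gamma+\Gamma^\top,\qquad\Omega=\Gamma-\Gamma^\top,\qquad G=2(\Pi-C)+F+\tfrac{2\gamma}3Y.$$
Note that $2(C\Gamma+\Gamma^\top C)=\dot F+Y+C\Omega-\Omega C$. With $b=\frac29\gamma^2-3$, the system becomes
\begin{equation}\label{lure}
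\dot C=Y,\qquad\dot Y=G-\tfrac{5\gamma}3Y-3F,\qquad\dot G=bY-\tfrac{4\gamma}3G-(C\Omega-\Omega C),\qquad\dot\Omega=-\gamma\Omega.
\end{equation}
Apart from a decaying commutator, the only nonlinearity is the gradient field $F$. We therefore use a function of Lur'e type \cite[Chapter 7]{Khalil},
$$V=\tr\big((C-I)^2(C+\tfrac12I)\big)+\tfrac12|Y|^2+\tfrac a2|G|^2\geq0,$$
where $a=1/|b|$ if $b\neq0$, and $a=1$ if $b=0$. The first term has derivative $3\tr(FY)$, so
$$\dot V=-\tfrac{5\gamma}3|Y|^2+(1+ab)\tr(YG)-\tfrac{4\gamma a}3|G|^2-a\tr\big(G(C\Omega-\Omega C)\big).$$
The quadratic form in $(Y,G)$ is negative definite if $(1+ab)^2<\frac{80}9\gamma^2a$. For $b<0$ the left side vanishes. For $b\geq0$ it is at most $4$, while the right side exceeds $40$. Since $|C||G|\leq\Cst(1+V)$, we obtain
$$\dot V\leq-\Cst^{-1}(|Y|^2+|G|^2)+\Cst e^{-\gamma t}(1+V).$$
Thus $V$ is bounded, the solution is global, and $Y$ and $G$ are square integrable.

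$\bullet$ \textit{Step 2: Identifying the limit.} By \eqref{lure}, $\dot Y$, $\dot G$ and $\ddot Y$ are bounded. Barbalat's lemma gives $Y,G\to0$ and then $\dot Y\to0$. Hence $C(C-I)=F\to0$. By \eqref{doubling}, $C^{-1}$ is bounded, and so $C\to I$. The eigenvalues of the linearization of \eqref{lure} at $(I,0,0,0)$ lie among $-\gamma$ and the roots of the cubic factor in \eqref{poly}. Therefore $|C_t-I|=O(e^{-r't})$ for every $r'<r(\gamma)$.

$\bullet$ \textit{Step 3: Coupling.} Let $Z^*$ be a stationary solution of \eqref{MV} driven by the same Brownian motion, and let $D_t=\|Z_t-Z_t^*\|_{L^2}$. The difference solves the oscillator equation $\ddot y+\gamma\dot y+y=0$, forced by $-(C_t-I)q_t\,dt+\sqrt{2\gamma}(C_t^{1/2}-I)dW_t$. For $0<r<r'<r(\gamma)$, variation of constants gives
$$D_t\leq\Cst e^{-rt}+\Cst\int_0^te^{-r(t-s)}e^{-r's}(1+D_s)\,ds.$$
By Gronwall's inequality, $e^{rt}D_t$ is bounded.
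\end{proof}

\begin{thm}[Lipschitz perturbations]\label{thmlip}
Let Assumption \ref{asum} hold, and let $\Phi$ be the sum of a positive definite quadratic form and a Lipschitz function. There is $\gamma_0$, depending only on $\Phi$, with the following property. For every $\gamma\geq\gamma_0$ and every $\rho_0\in\PP$, the solution of \eqref{MV} is global and $H_t=O(e^{-\lambda t})$ as $t\to\infty$, with $\lambda$ as in \eqref{rate}.
\end{thm}
\begin{rmk}
The perturbation need not be small, and Assumption \ref{asum}(2) is automatic for such potentials \cite{AS}. The class contains Gaussian mixtures with a common covariance. With a Gaussian prior, it also contains the posteriors of logistic regression and of inverse problems with Gaussian noise and a forward map in $C_b^3$.
\end{rmk}
\begin{proof}
Choose coordinates in which $\Phi=|q|^2/2+U$ with $|\nabla U|\leq U_0$, and let $\gamma\geq\max\{1,2U_0\}$. In this proof $\Cst$, $m$ and $M$ depend only on $\Phi$. A bound holds \emph{eventually} if it holds after some time, which may depend on $\gamma$ and $\rho_0$.

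$\bullet$ \textit{Step 1: The covariance.} With $\Gamma$ and $\Pi$ as above, put
$$V=\tr\Pi+\gamma\tr\Gamma+\tfrac{\gamma^2}2\tr C+\tfrac12|C|^2.$$
Then $\frac{\gamma^2}4\tr C\leq V\leq2\gamma^2(\tr\Pi+|C|^2+\tr C)$. It\^o's formula gives
$$\dot V=-\gamma\tr\Pi-\gamma|C|^2+2\gamma\tr C-\EE\big[\big(2(p-\EE p)+\gamma(q-\EE q)\big)\cdot C\nabla U(q)\big].$$
The last term is at most $U_0(\tr\Pi+|C|^2)+\gamma U_0|C|^{3/2}$ in absolute value. By Young's inequality,
$$\dot V\leq-\tfrac\gamma4(\tr\Pi+|C|^2+\tr C)+\Cst\gamma\leq-\frac V{8\gamma}+\Cst\gamma.$$
So the solution is global and eventually $C_t\leq MI$. By \eqref{doubling}, eventually $C_t\geq mI$.

$\bullet$ \textit{Step 2: The mean and the momentum.} Put $b=\EE p/\gamma$ and $a=\EE q+b$. If $\gamma^2\geq M+m$, then eventually
$$\frac12\frac d{dt}(|a|^2+|b|^2)=-\gamma|b|^2-\frac1\gamma(a+b)\cdot C(a-b+\EE\nabla U)\leq-\frac m\gamma(|a|^2+|b|^2)+\frac{MU_0}\gamma|a+b|.$$
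Hence eventually $|\EE q|\leq\Cst$ and $\EE|\nabla\Phi(q)|^2\leq\Cst$. It follows that eventually
$$\frac d{dt}\EE|p|^2=-2\gamma\EE|p|^2-2\EE[p\cdot C\nabla\Phi]+2\gamma\tr C\leq-\gamma\EE|p|^2+\Cst\gamma.$$
Thus eventually $\|P_t\|\leq\EE|p_t|^2/m\leq\Cst$.

$\bullet$ \textit{Step 3: Checking $(Con\,1)$ and $(Con\,2)$.} For large $\gamma_0$ we have eventually $\|P_t\|\leq\gamma^2/4$. Then \eqref{simple} gives $|\tr(S(I-P))|\leq\frac\gamma2\FI$. Since $H_t<\infty$ for $t>0$, both conditions of Lemma \ref{lemdecay} hold with $\theta=\gamma/2$ and a large $t_0$. So $H_t\to0$. We conclude by applying Theorem \ref{thmmain} from a time at which $\sqrt{2H_t}<\gamma-\frac12$.
\end{proof}

\section{An unstable example at small friction}
We finally show that the stability at every friction in Theorem \ref{thmgauss} does not extend to the targets of Theorem \ref{thmlip}.

\begin{thm}[Instability]\label{thmunst}
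Let $d=1$ and $0<\gamma<(8\pi)^{-1/2}$. There are $\eta>0$ and an even potential $\Phi$ with $\Sigma=1$, satisfying the hypotheses of Theorem \ref{thmlip}, with the following property. For every $\varepsilon\in(0,1]$, the solution of \eqref{MV} with $\rho_0=\big(1+\frac\varepsilon2(p^2-1)\big)\mu$ satisfies
$$H_0\leq\varepsilon^2/2\qquad\text{and}\qquad\sup_{t<T^*}H_t>\eta.$$
\end{thm}

The proof uses a dispersion relation in the spirit of Penrose \cite{Penrose}. For a target with $\Sigma=1$, put
$$F_t=\TT_t(q^2),\qquad\chi(t)=\int(p^2-1)F_t\,d\mu,\qquad D(s)=1+\frac s2\widehat\chi(s),$$
where $\widehat\chi$ is the Laplace transform. We have $\chi(t)=\EE[(p_0^2-1)q_t^2]$ for the stationary frozen process. So $\chi$ is bounded, $\chi(0)=0$, and $D$ is holomorphic for $\operatorname{Re}s>0$.

\begin{lem}\label{lempenrose}
Let $\Phi$ be even and as in Theorem \ref{thmlip}, with $d=1$ and $\Sigma=1$. If $D(s_0)=0$ for some $s_0$ with $\operatorname{Re}s_0>0$, then the conclusion of Theorem \ref{thmunst} holds for $\Phi$.
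\end{lem}
\begin{proof}
We have $C_0=1$, and $H_0\leq\int(d\rho_0/d\mu-1)^2d\mu=\varepsilon^2/2$. Suppose that $\sup_tH_t\leq\eta$. Below, $o(1)$ tends to zero with $\eta$, uniformly in $t$ and $\varepsilon$. By \eqref{apriori}, the solution is global and $\delta_t:=C_t-1=o(1)$. By \eqref{switch} and \eqref{simple}, $\KL(\rho_t|\mu)=o(1)$. Since $\mu$ has a square-exponential moment, the weighted Pinsker inequality \cite{BV} gives
\begin{equation}\label{pinsker}
\int(1+|z|^2)\,d|\rho_t-\mu|\leq\Cst\big(\KL(\rho_t|\mu)^{1/2}+\KL(\rho_t|\mu)\big)=o(1).
\end{equation}

$\bullet$ \textit{Step 1: Bounds on $F_t$.} The force $\Phi'$ is a positive multiple of $q$ plus a bounded function. Hence the frozen process started at $z$ equals $e^{tB}z$, for a stable matrix $B$, plus a random vector whose moments are bounded uniformly in $t$ and $z$. So $F_t(z)$ is a quadratic form with bounded coefficients plus $O(1+|z|)$. It follows that $F_{t-1}(Z_1)$ has standard deviation $O(1+|z|)$.

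Apply \eqref{bismut} with $h=1$ and $f=F_{t-1}$, and use $\EE\mathcal M=0$. This gives $|\nabla F_t|\leq\Cst(1+|z|)$ for $t\geq1$. For $t\leq1$, differentiating the flow gives the same bound for $\nabla F_t$ and $\nabla^2F_t$. Differentiating \eqref{bismut} in $z$, with $\Phi'''$ bounded, gives $|\nabla^2F_t|\leq\Cst(1+|z|^2)$ for $t\geq1$. With $\mathcal D=-\Phi'\partial_p+\gamma\partial_p^2$, we conclude that
\begin{equation}\label{DF}
\sup_{t\geq0}|\mathcal DF_t(z)|\leq\Cst(1+|z|^2).
\end{equation}

$\bullet$ \textit{Step 2: A Volterra equation.} By symmetry, $\EE q_t=0$. The generator of \eqref{MV} is $\LL+\delta_t\mathcal D$, so It\^o's formula gives
$$\delta_t=\frac\varepsilon2\chi(t)+\int_0^t\delta_r\int\mathcal DF_{t-r}\,d\rho_r\,dr.$$
Integration by parts shows that
$$\int\mathcal DF_t\,d\mu=\int\big(\gamma(p^2-1)-p\Phi'\big)F_t\,d\mu=-\frac12\int(p^2-1)\LL F_t\,d\mu=-\frac12\chi'(t).$$
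In particular $\chi'$ is bounded. By \eqref{pinsker} and \eqref{DF},
$$\delta+\tfrac12\chi'*\delta=\tfrac\varepsilon2\chi+E,\qquad|E_t|\leq o(1)\int_0^t|\delta_r|\,dr.$$
Taking Laplace transforms, we obtain
\begin{equation}\label{laplace}
D(s)\widehat\delta(s)=\tfrac\varepsilon2\widehat\chi(s)+\widehat E(s),\qquad\operatorname{Re}s>0.
\end{equation}

$\bullet$ \textit{Step 3: The contradiction.} By the Riemann--Lebesgue lemma, $D=1+\frac12\widehat{\chi'}$ tends to $1$ along vertical lines. Its zeros are countable, so $|D|$ is bounded below on some line $\operatorname{Re}s=\sigma\in(0,\operatorname{Re}s_0)$. Let $\|\cdot\|_\sigma$ be the norm of $L^2(e^{-2\sigma t}dt)$. Plancherel's theorem and Young's convolution inequality give
$$\|\delta\|_\sigma\leq\Cst(\varepsilon+\|E\|_\sigma),\qquad\|E\|_\sigma\leq o(1)\|\delta\|_\sigma<\infty.$$
For small $\eta$ it follows that $|\widehat E(s_0)|\leq\Cst\|E\|_\sigma\leq o(1)\varepsilon$. But $\widehat\chi(s_0)=-2/s_0$, so \eqref{laplace} gives $\widehat E(s_0)=\varepsilon/s_0$. This is impossible once $\eta$ is small.
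\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunst}]
The target consists of narrow wells with one steep side. Heating the momenta raises the variance in the inner wells and lowers it in the outer ones, and the two kinds of well have slightly different frequencies.

$\bullet$ \textit{Step 1: The potential.} Choose $w_1>w_2>0$ with $w_1+w_2=1$ and
$$\alpha:=\sqrt{w_1w_2/(2\pi)}>\gamma.$$
Put $b_1=\sqrt{w_2/w_1}$ and $b_2=\sqrt{w_1/w_2}$. Then $b_1<b_2$, $w_1b_1=w_2b_2=\sqrt{w_1w_2}$ and $w_1b_1^2+w_2b_2^2=1$. For large $n$ let $\omega_1=n-\alpha/2$ and $\omega_2=n+\alpha/2$. Let $\Phi_{n,l}$ be the function
$$\min_{j=1,2}\Big\{\frac{\omega_j^2}2(|q|-b_j)^2-\log(w_j\omega_j)\Big\}+l^2\operatorname{dist}(|q|,[b_1,b_2])^2,$$
mollified with an even kernel supported in $[-l^{-3},l^{-3}]$. It is smooth and even, and it is a quadratic polynomial in $|q|$ for large $|q|$. So it satisfies the hypotheses of Theorem \ref{thmlip}.

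Define a reference process as follows. Pick $j$ with probability $w_j$, and an independent fair sign. Let $y$ be the stationary solution of $\ddot y=-\omega_j^2y-\gamma\dot y+\sqrt{2\gamma}\,\dot W$, and put
$$q^\circ=\pm(b_j+\epsilon_j|y|),\qquad\epsilon_1=1,\quad\epsilon_2=-1.$$
This is a Langevin process in half of a harmonic well, reflected elastically at $\pm b_j$. As $l\to\infty$, the Gibbs measure of $\Phi_{n,l}$ converges in total variation to a law that is exponentially close, in $n^2$, to the law of $q_0^\circ$. Its variance converges to
$$\sum_jw_j\big(b_j^2+2\epsilon_jb_j\sqrt{2/\pi}\,\omega_j^{-1}\big)+O(n^{-2})=1+O(n^{-2}).$$
We dilate $\Phi_{n,l}$ so that $\Sigma=1$. In the limit $l\to\infty$ this multiplies $b_j$ and $\omega_j$ by factors $1+O(n^{-2})$. We keep the same notation for the dilated objects.

$\bullet$ \textit{Step 2: Approximating the response.} Let $\chi_{n,l}$ be the function $\chi$ of $\Phi_{n,l}$, and let $\chi_n^\circ(t)=\EE[(\dot y_0^2-1)(q_t^\circ)^2]$. We claim that
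\begin{equation}\label{approx}
\limsup_{l\to\infty}|\chi_{n,l}(t)-\chi_n^\circ(t)|\leq\Cst(1+t)e^{-n^2/\Cst},
\end{equation}
with $\Cst$ independent of $n$ and $t$. Couple the initial states of the frozen process and of the reference process maximally, and drive both Langevin equations by the same Brownian motion. By Rice's formula, $|y|$ reaches $(b_2-b_1)/3$ before time $t$ with probability at most $\Cst(1+t)e^{-n^2/\Cst}$. By Bulinskaya's lemma, $y$ almost surely has finitely many zeros in $[0,t]$, all of them simple (see \cite{AW} for both facts).

Outside the exceptional events, the two processes obey the same equation between visits to the wall. Each visit of the frozen process is, up to a vanishing error, half an oscillation at a frequency of order $l$. It lasts $O(1/l)$ and reverses the velocity up to $o(1)$. By induction over the visits, $q_t\to q_t^\circ$ as $l\to\infty$. All moments are bounded uniformly, so the Cauchy--Schwarz inequality gives \eqref{approx}.

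$\bullet$ \textit{Step 3: An unstable root.} Let $g_0,g_1$ be jointly Gaussian standard variables with correlation $\varrho$. Then $\EE[(g_0^2-1)f(g_1)]=\varrho^2\EE[(g_1^2-1)f(g_1)]$. The correlation of $\dot y_0$ and $y_t$ is
$$\varrho_j(t)=\frac{\omega_j}{\widetilde\omega_j}e^{-\gamma t/2}\sin(\widetilde\omega_jt),\qquad\widetilde\omega_j=\sqrt{\omega_j^2-\gamma^2/4}.$$
Therefore
$$\chi_n^\circ(t)=\sum_jw_j\Big(\frac{2\epsilon_jb_j\sqrt{2/\pi}}{\omega_j}+\frac2{\omega_j^2}\Big)\varrho_j(t)^2=\sum_j\Big(\frac{4\alpha\epsilon_j}n+O(n^{-2})\Big)e^{-\gamma t}\sin^2(\widetilde\omega_jt),$$
where the $O(n^{-2})$ terms do not depend on $t$.

Evaluate the Laplace transform at $s=2in+\zeta$ with $\operatorname{Re}\zeta>0$. As $n\to\infty$, only the part $-\frac14e^{2i\widetilde\omega_jt}$ of $\sin^2(\widetilde\omega_jt)$ contributes to $s\widehat{\chi^\circ_n}(s)$, and $2\widetilde\omega_j-2n\to-\epsilon_j\alpha$. Let first $l\to\infty$ and then $n\to\infty$. By \eqref{approx} and dominated convergence,
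$$D(2in+\zeta)\longrightarrow1-\frac{i\alpha}{\zeta+\gamma+i\alpha}+\frac{i\alpha}{\zeta+\gamma-i\alpha}=\frac{(\zeta+\gamma)^2-\alpha^2}{(\zeta+\gamma)^2+\alpha^2},$$
locally uniformly in $\operatorname{Re}\zeta>0$. The limit has a simple zero at $\zeta=\alpha-\gamma>0$. By Hurwitz's theorem, for suitable $n$ and $l$ the function $D$ has a zero with positive real part. Lemma \ref{lempenrose} completes the proof.
\end{proof}

\begin{rmk}
By Theorems \ref{thmmain} and \ref{thmunst}, the least friction above which $\mu$ is stable for all admissible targets lies in $[(8\pi)^{-1/2},\frac12]$. We do not know its exact value. Theorem \ref{thmunst} asserts instability in the sense of Lyapunov, and does not describe the solutions after they leave a neighbourhood of $\mu$.
\end{rmk}

\end{document}
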